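\documentclass[10pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Zn}{\mathbb{Z}_n}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}_q}
\newcommand{\Span}[1]{\langle #1\rangle}

\begin{document}

\title{Non-Existence of Large Sidon Spaces\\ with Applications to Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Sidon space in $\F_{q^n}$ of dimension $k\ge3$ satisfies $2k\le n$. Roth, Raviv, and Tamo attained this bound for all even $n$ and all $q\ge3$. A conjecture of Trautmann \emph{et al.} on cyclic subspace codes asserts that the dimension $\lfloor n/2\rfloor$ is always attainable. Counterexamples were known only with $q=2$ and $n=2k$.

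In this paper the conjecture is disproved in the range $n>2k$, by an unbounded margin. For every $t$, if all prime factors of $n$ are large enough and $q$ is large enough in terms of $n$, then every Sidon space in $\F_{q^n}$ satisfies $2k<n-t$. In particular, the conjecture fails for every sufficiently large prime $n$, over all sufficiently large fields.
\end{abstract}

\begin{IEEEkeywords}
Sidon spaces, Cyclic subspace codes, Network coding, Lang--Weil bound.
\end{IEEEkeywords}

\section{Introduction}

Denote by $\G(n,k)$ the set of $k$-dimensional $\F_q$-subspaces of $\F_{q^n}$. The following notion is due to Bachoc, Serra, and Z\'emor, who also showed that it forces $2k\le n$ when $k\ge3$.

\begin{definition}[\cite{BSZ}]
A subspace $V\in\G(n,k)$ is a \emph{Sidon space} if every equality $ab=cd$ between nonzero elements of $V$ implies $\{a\F_q,b\F_q\}=\{c\F_q,d\F_q\}$.
\end{definition}

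By \cite[Lemma~34]{RRT}, $V$ is a Sidon space exactly when
\begin{equation}\label{eq:sidon}
\dim(V\cap aV)\le1\quad\text{for all }a\in\F_{q^n}\setminus\F_q .
\end{equation}
A subset of $\G(n,k)$ is a \emph{cyclic subspace code} if it is closed under multiplication by $\F_{q^n}^*$ \cite{EV}. The distance between codewords $U$ and $V$ is $2k-2\dim(U\cap V)$. Thus \eqref{eq:sidon} says that the orbit of $V$ has $(q^n-1)/(q-1)$ elements and minimum distance $2k-2$. Trautmann \emph{et al.} conjectured that such codes always exist.

\begin{conjecture}[\cite{TMBR}; see {\cite[Conj.~2]{RRT}}]\label{conj}
For all prime powers $q$ and all $n\ge2k$, the set $\G(n,k)$ contains a cyclic subspace code with $(q^n-1)/(q-1)$ codewords and minimum distance $2k-2$.
\end{conjecture}

Roth, Raviv, and Tamo \cite{RRT} proved the conjecture when $n$ is even and $q\ge3$, and also when $k$ is at most a divisor of $n$ that is smaller than $n/2$. For arbitrary $n$ they obtained the dimension $\lfloor(n-2)/4\rfloor$. Later work gave further families of Sidon spaces \cite{CPSZ} and larger unions of orbits \cite{YJ,CS}. In the other direction, computer searches refuted the conjecture for $(q,n,k)=(2,8,4)$ in \cite{GLMT} and for $(2,10,5)$ in \cite{GM}. Accordingly, it is also stated with the hypothesis $n>2k$ \cite[Conj.~2.4]{LLM}. The case $n=2k+1$ is discussed in \cite{CGPZ}. To our knowledge, no counterexample with $n>2k$ or with $q>2$ was known.

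Our result shows that the restriction on $n$ in \cite{RRT} cannot be removed, even if the dimension is lowered by a constant. Write $p(n)$ for the least prime factor of $n$.

\begin{theorem}\label{thm:main}
For every positive integer $t$ there is an integer $p_0(t)$ with the following property. If $p(n)\ge p_0(t)$, then there is $q_0(n)$ such that, for every prime power $q\ge q_0(n)$, every Sidon space $V\subseteq\F_{q^n}$ satisfies
\[
\dim V<\frac{n-t}{2}.
\]
\end{theorem}

The elements $a$ with $\dim(V\cap aV)\ge2$ are rational points of a determinantal variety $D$. We find a geometrically irreducible subvariety of $D$ that is defined over $\F_q$ and has large dimension, and then apply the Lang--Weil bound. This last step is familiar from the study of scattered polynomials \cite{BZ}. Menichetti's theorem on division algebras of prime dimension over large fields \cite{Men} is a precedent for the role of primality.

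The difficulty is that $D$ may have many components, of unexpected dimensions. We therefore fix all but a bounded number of its coordinates. Sections~\ref{sec:arr} and~\ref{sec:free} study the resulting problem of bounded size. Section~\ref{sec:proof} uses it to build a subvariety defined over $\F_{q^n}$, and then descends to $\F_q$. Section~\ref{sec:app} gives the consequence for codes and states what remains open.

\section{Preliminaries}\label{sec:prelim}

We may increase $t$, and subspaces of Sidon spaces are Sidon. Hence it suffices to derive a contradiction from the following standing assumption: $t$ is odd, $n=2k+t$, and $V\in\G(n,k)$ is a Sidon space. No threshold on $p(n)$ below depends on $q$ or $V$.

Let $F$ be the algebraic closure of $\F_q$. Define $\Phi$ on $F^{\Zn}$ by $(\Phi z)_j=z_{j-1}^q$. Its fixed vectors are the vectors $(v^{q^j})_{j\in\Zn}$ with $v\in\F_{q^n}$. By Galois descent, every $\Phi$-stable subspace is spanned by fixed vectors. Let $C$ be the $F$-span of the fixed vectors with $v\in V$. It has dimension $k$ and is defined over $\F_{q^n}$.

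Put $\EE=C\oplus C$, and write $x\in\EE$ as $(x_j)_{j\in\Zn}$ with $x_j\in F^2$. A point of $\PP$ is a line through the origin of the plane, and $[z]$ is the line spanned by $z\ne0$. For $\alpha\in(\PP)^{\Zn}$ let
\[
\EE(\alpha)=\{x\in\EE: x_j\in\alpha_j\text{ for all }j\},\qquad
D=\{\alpha:\dim\EE(\alpha)\ge2\}.
\]
The map $\Phi$ acts on $\EE$ and on $(\PP)^{\Zn}$, and it preserves $D$. The set $D$ is defined by minors that have degree at most one in each $\alpha_j$. Therefore, in the Segre embedding, $D$ is a linear section of $(\PP)^{\Zn}$.

\begin{lemma}\label{lem:fixed}
The map $\Phi$ has at most $q+1$ fixed points on $D$.
\end{lemma}

\begin{proof}
Apart from the point with all coordinates $[(1,0)]$, a fixed point has the form $\alpha_j=[(a^{q^j},1)]$ with $a\in\F_{q^n}$. The space $\EE(\alpha)$ is then $\Phi$-stable, and its fixed vectors correspond to the pairs $(av,v)\in V\times V$. By \eqref{eq:sidon}, $\alpha\in D$ implies $a\in\F_q$.
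\end{proof}

For $B\subseteq\Zn$, let $r(B)$ be the dimension of the projection of $C$ to the coordinates in $B$. The function $r$ is submodular and invariant under translation. Call $B$ \emph{independent} if $r(B)=|B|$, \emph{spanning} if $r(B)=k$, and \emph{critical} if it is neither. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:conn}
Fix $c\ge1$. If $p(n)$ is large enough in terms of $t$ and $c$, then $2r(B)\ge|B|+c$ for every critical set $B$.
\end{lemma}

Besides Ramsey's theorem for hypergraphs, we use four classical results.
\begin{itemize}
\item \emph{Rado's theorem} \cite{Rado}. Let $L_0$ and $L_j$, $j\in T$, be subspaces of a vector space over an infinite field. For general $w_j\in L_j$,
\[
\dim\bigl(L_0+\Span{w_j:j\in T}\bigr)=\min_{B\subseteq T}\Bigl(\dim\bigl(L_0+\textstyle\sum_{j\in B}L_j\bigr)+|T\setminus B|\Bigr).
\]
\item \emph{B\'ezout's inequality} \cite[Ex.~12.3.1]{Ful}. Define the degree of a closed set in projective space as the sum of the degrees of its irreducible components. Then $\deg(X\cap X')\le\deg X\cdot\deg X'$.
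\item \emph{Zariski's main theorem} \cite[Sec.~III.11]{Har}. A projective birational morphism onto a smooth variety is an isomorphism near every point whose fiber is finite.
\item \emph{The Lang--Weil bound} \cite{LW}. A geometrically irreducible projective variety of dimension $s$ over $\F_q$ has $q^s+O(q^{s-1/2})$ rational points. The constant depends only on the degree and the ambient dimension.
\end{itemize}

A \emph{general} point is a point of a suitable dense open set. A \emph{generic} point is a point with coordinates in an extension field that satisfies no additional equations over the ground field. Vector spaces are extended to such fields without a change of notation.

\section{Arrangements}\label{sec:arr}

In this section and the next, $K$ is an algebraically closed field.

\begin{definition}
An \emph{$(m,t)$-arrangement} is an $m$-dimensional $K$-space $E$, together with a set $J$ of size $m+t$ and linear maps $x\mapsto x_j\in K^2$ for $j\in J$. We require that, for every $S\subseteq J$, the space
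\[
E_S=\{x\in E:x_j=0\text{ for all }j\in S\}
\]
has dimension $\max(0,m-2|S|)$.
\end{definition}

\begin{lemma}\label{lem:count}
Let $S,U,T\subseteq J$ be disjoint, with $m\ge6|S|+4|U|$. Choose arbitrary lines $\alpha_j$ for $j\in U$, and then general lines $\alpha_j$ for $j\in T$. The space $\{x\in E_S:x_j\in\alpha_j\text{ for }j\in U\cup T\}$ has dimension $\max(0,m-2|S|-|U|-|T|)$.
\end{lemma}

\begin{proof}
For $B\subseteq T$, let $N(B)$ be the rank of the conditions at $S$ and $U$ together with the conditions $x_j=0$, $j\in B$. By Rado's theorem, it suffices to show that $N(B)\ge\min(m,\,2|S|+|U|+|B|)$. If $2(|B|+|S|+|U|)\le m$, all these conditions are independent. If $2|B|\ge m$, then $N(B)=m$. Otherwise,
\[
N(B)\ge2|B|>|B|+m/2-|S|-|U|\ge|B|+2|S|+|U|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:test}
Let $m\ge6|S|+12$ and $T\subseteq J\setminus S$.
\begin{itemize}
\item[(i)] Let $x$ be generic in $E_S$. If $|T|<m-2|S|$, the points $[x_j]$, $j\in T$, are algebraically independent. If $y\in E_S$ and $y_j\in[x_j]$ for all $j\notin S$, then $y\in\Span{x}$.
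\item[(ii)] Let $|T|\le m-2|S|-2$. If a nonzero form $G$ on $E_S$ vanishes to order at least $\mu_j$ along $E_{S\cup j}$ for each $j\in T$, then $\sum_{j\in T}\mu_j\le\deg G$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $|T|=m-2|S|-1$. By Lemma~\ref{lem:count}, generic lines on $T$ cut out a one-dimensional subspace of $E_S$, and its nonzero vectors have no zero coordinate in $T$. A generic vector of this subspace determines the lines. It therefore has transcendence degree $|T|+1=\dim E_S$ over $K$, so it is generic in $E_S$. Both claims follow.

(ii) Let $P\subseteq E_S$ be cut out by generic lines on $T$. By (i), $P$ contains a generic point of $E_S$, so $G|_P\ne0$. By Lemma~\ref{lem:count}, the spaces $P\cap E_{S\cup j}$, $j\in T$, are distinct hyperplanes of $P$. The form $G|_P$ vanishes to order at least $\mu_j$ on the $j$th of them.
\end{proof}

For $S\subseteq J$ and $x\in E_S$, define
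\[
Y_S(x)=\{y\in E:\det(x_j,y_j)=0\text{ for all }j\in J\setminus S\}.
\]
This space contains $x$. Let $\rho(S)=\dim Y_S(x)-1$ for generic $x\in E_S$. Counting equations gives
\begin{equation}\label{eq:rho}
\rho(S)\ge|S|-t-1 .
\end{equation}
Over a dense open subset of $E_S$, the spaces $Y_S(x)$ form a vector bundle. Let $\YY_S\subseteq E\times E$ be its closure. It is an irreducible subvariety of
\[
Z=\{(x,y)\in E\times E:\det(x_j,y_j)=0\text{ for all }j\in J\}.
\]
An index $u\in S$ is \emph{idle} for $S$ if $y_u$ vanishes identically on $\YY_S$.

\begin{lemma}\label{lem:trdeg}
Let $W\subseteq J$ have size $w$, with $m\ge10w+6t+12$, and let $(x,y)$ be generic in $\YY_W$. The points $[y_u]$, where $u\in W$ is not idle, have transcendence degree $\theta\ge w/3-t-1$ over $K$.
\end{lemma}

\begin{proof}
Restrict to a dense open subset of $\YY_W$ on which $Y_W(x)$ has the generic dimension, $Y_W(x)\cap E_W=\Span{x}$, the vectors $x_j,y_j$ are nonzero for $j\notin W$, and $y_u\ne0$ for the non-idle $u$. This is possible by Lemma~\ref{lem:test}(i). By \eqref{eq:rho}, this set has dimension at least $m-w-t$.

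Fix a value $\tau=(\tau_u)$ of the map $(x,y)\mapsto([y_u])_u$, and choose arbitrary lines $\tau_u$ for the idle $u$. The space $E(\tau)=\{z\in E:z_u\in\tau_u\text{ for }u\in W\}$ has dimension $m-w$. The fiber over $\tau$ has dimension at least $m-w-t-\theta$. On this fiber, $y$ determines $x$ up to a scalar. Hence the closure $Q$ of the set of these $y$ is a cone of codimension at most $e=t+\theta+1$ in $E(\tau)$.

For $(x,y)$ in the fiber, restrict the same map to $Y_W(x)$. Its image has dimension at most $\theta$, so $\dim(Y_W(x)\cap E(\tau))\ge w-t-\theta$. Equivalently,
\begin{equation}\label{eq:kernel}
\dim\{z\in E(\tau):\det(y_j,z_j)=0\text{ for all }j\notin W\}\ge w-t-\theta .
\end{equation}
This is a closed condition on $y$, so it holds throughout $Q$.

Choose general lines on a set $T\subseteq J\setminus W$ of size $m-w-e-1$. They cut out a subspace of $E(\tau)$ of dimension $e+1$, which contains a nonzero $y\in Q$. By Lemma~\ref{lem:count} with $U=W$ and $|S|=e+1$, the vector $y$ has at most $e$ zero coordinates in $T$. At every other index of $T$, the vectors $z$ in \eqref{eq:kernel} lie on the chosen line. Lemma~\ref{lem:count} therefore bounds the left side of \eqref{eq:kernel} by $2e+1$. Thus $w-t-\theta\le2t+2\theta+3$.
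\end{proof}

\section{Free Sets and Linked Sets}\label{sec:free}

\begin{definition}
A set $W\subseteq J$ is \emph{free} if, for generic $x\in E_W$, there is a vector $y\in Y_W(x)\setminus\Span{x}$ over some extension field such that the points $[y_u]$, for $u\in W$ with $y_u\ne0$, are algebraically independent over $K$.
\end{definition}

\begin{proposition}\label{prop:local}
For every $t$ there are integers $L\ge t+2$ and $m\ge10L+6t+12$ with the following property. In every $(m,t)$-arrangement in which $\rho(S)$ depends only on $|S|$ for $|S|\le L$, one of the following holds.
\begin{itemize}
\item[(A)] Some set of size at most $L$ is free.
\item[(B)] There is a set $U$ of size $2t+4$ such that every $S\subseteq U$ of size $t+2$ has $\rho(S)=1$ and no idle index. Moreover, if two such sets $S,S'$ share $t+1$ elements, then $\YY_S$ and $\YY_{S'}$ lie in a common irreducible subvariety of $Z$.
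\end{itemize}
\end{proposition}

\begin{proof}
Put $a_0=6t+9$, $a_{i+1}=3(a_i+t+1)$, and $L=a_{t+1}$. Let $m$ be sufficiently large in terms of $L$. Assume that (A) fails. For $|S|=\ell\le L$, put $d_\ell=\ell-\rho(S)$. By \eqref{eq:rho}, $d_\ell\le t+1$.

We first show that
\begin{equation}\label{eq:mono}
t+1\ge d_{t+1}\ge d_{t+2}\ge\dots\ge d_L\ge0 .
\end{equation}
Let $|W|=\ell\le L$ and let $x$ be generic in $E_W$. Impose $y_u\in\alpha_u$ on $Y_W(x)$, with lines $\alpha_u$ generic over $K(x)$, at all non-idle $u$. If there were fewer than $\rho(W)$ non-idle indices, a solution outside $\Span{x}$ would remain, and $W$ would be free. Hence $d_\ell\ge0$, and a non-idle index $u$ exists whenever $\ell\ge t+2$.

For such $u$, take a general $\delta\in E_{W\setminus u}$. For $\varepsilon\ne0$, the equation at $u$ in the definition of $Y_{W\setminus u}(x+\varepsilon\delta)$ is $\det(\delta_u,y_u)=0$. As $\varepsilon$ specializes to $0$, the system specializes to the one defining
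\begin{equation}\label{eq:limit}
\{y\in Y_W(x):\det(\delta_u,y_u)=0\}.
\end{equation}
This is a proper subspace of $Y_W(x)$. Thus $\rho(W\setminus u)\le\rho(W)-1$, which proves \eqref{eq:mono}.

In both cases below, certain pairs $(S,j)$ with $j\notin S$ are called \emph{exceptional}. For each $S$, the number of exceptional pairs is bounded independently of $m$. A random subset of bounded size in a sufficiently large set therefore contains no exceptional pair, with positive probability.

\medskip
\emph{Case 1: $d_{t+2}=t+1$.} Here $\rho=0$ on sets of size $t+1$, and $\rho=1$ on sets of size $t+2$. Let $|S_0|=t+1$. For generic $x\in E_{S_0}$, the $m-1$ linear forms $y\mapsto\det(x_j,y_j)$, $j\notin S_0$, have kernel $\Span{x}$. Their vector of signed maximal minors is therefore $\Delta(x)\,x$, where $\Delta$ is a nonzero form of degree $m-2$ on $E_{S_0}$.

The form $\Delta$ vanishes on each of the $m-1$ spaces $E_{S_0\cup j}$. Hence some irreducible factor $\Gamma$ of $\Delta$ vanishes on more than $\deg\Gamma$ of them. By Lemma~\ref{lem:test}(ii), it vanishes on at least $m-2t-3$ of them, that is, on all but at most $2t+2$. The same lemma, with $|T|=m-2t-4$, shows that $\Delta$ vanishes to order at least two along at most $2t+2$ of them.

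Call $(S_0,j)$ exceptional if $\Gamma$ does not vanish on $E_{S_0\cup j}$, or if $\Delta$ vanishes there to order at least two. Choose $U$ of size $2t+4$ containing no exceptional pair.

Let $S=S_0\cup u\subseteq U$, and suppose that $u$ is idle for $S$. For generic $x\in E_S$ and any $\delta\in E_{S_0}$, the form $y\mapsto\det(\delta_u,y_u)$ vanishes on $Y_S(x)$. It thus lies in the span of the forms with $j\notin S$. So the maximal minors at $x+\varepsilon\delta$ are divisible by $\varepsilon^2$. This makes $(S_0,u)$ exceptional, a contradiction.

Now let $S,S'\subseteq U$ have size $t+2$ and intersection $S_0$. On the irreducible hypersurface $\Gamma=0$, the condition $\dim Y_{S_0}(x)=2$ defines an open set that contains the generic points of $E_S$ and $E_{S'}$. Over this set the spaces $Y_{S_0}(x)$ form a vector bundle. Its closure is irreducible, lies in $Z$, and contains $\YY_S$ and $\YY_{S'}$. Thus (B) holds.

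\medskip
\emph{Case 2: $d_{t+2}\le t$.} We derive a contradiction. By \eqref{eq:mono}, $d_\ell$ is constant on one of the $t+1$ intervals $[a,b]=[a_i,a_{i+1}]$. Let $a\le|S|<b$. Then
\begin{equation}\label{eq:jump}
\rho(S\cup j)=\rho(S)+1\quad\text{for all }j\notin S .
\end{equation}
For generic $x\in E_S$, the equations of $Y_S(x)$ have rank $R=m-1-\rho(S)$. Since $d_{|S|}\le t$,
\begin{equation}\label{eq:surplus}
R<m+t-|S|=|J\setminus S| .
\end{equation}
Choose $R$ generically independent equations. Write their vector of maximal minors as $G(x)\kappa(x)$, where $G$ is a form and $\kappa$ is a vector of forms with no common factor. Then $\deg G+\deg\kappa=R$. The vector $\kappa$ gives the Pl\"ucker coordinates of the rational map $x\mapsto Y_S(x)$.

Call $j\notin S$ \emph{singular} for $S$ if $\kappa$ vanishes on $E_{S\cup j}$, and \emph{regular} otherwise. By \eqref{eq:jump}, $G\kappa$ vanishes on every $E_{S\cup j}$. So $G$ vanishes there when $j$ is regular. If each kind of index occurred at most $m-2|S|-2$ times, Lemma~\ref{lem:test}(ii) would give $|J\setminus S|\le\deg G+\deg\kappa$, contrary to \eqref{eq:surplus}. Hence all but at most $|S|+t+1$ indices are of one kind. Call this kind the \emph{type} of $S$, and call $(S,j)$ exceptional if $j$ is of the other kind.

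By Ramsey's theorem, $J$ has a large subset on which the type of $S$ depends only on $|S|$. Inside it, choose $U$ of size $b$ containing no exceptional pair. There are two possibilities.

\medskip
\emph{Case 2a: for some $\ell\in[a,b)$, the $\ell$-subsets of $U$ have regular type.} Take $W\subseteq U$ of size $w=\ell+1$, a generic $x\in E_W$, and $u\in W$. The rational map $x'\mapsto Y_{W\setminus u}(x')$ is defined at $x$. By \eqref{eq:jump}, its value there is a hyperplane of $Y_W(x)$. This hyperplane lies in the space \eqref{eq:limit} for general $\delta$, so $y_u$ vanishes on it. Consequently, each map $y\mapsto y_u$ has rank at most one on $Y_W(x)$. For non-idle $u$, the point $[y_u]$ thus depends only on $x$.

Since $w\ge6t+9$, Lemma~\ref{lem:trdeg} gives a set $W'\subseteq W$ of $t+2$ indices at which these points are algebraically independent. The conditions $y_u=0$, $u\in W\setminus W'$, have rank at most $w-t-2$ on $Y_W(x)$. That space has dimension at least $w-t$, so a solution outside $\Span{x}$ remains. Thus $W$ is free, a contradiction.

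\medskip
\emph{Case 2b: all $S\subseteq U$ with $a\le|S|<b$ have singular type.} We claim that $\YY_{S\cup j}\subseteq\YY_S$ for such $S$ and all $j\in U\setminus S$. Consider the closure of the graph of $x\mapsto Y_S(x)$ in the product of $E_S$ and the Grassmannian. The tautological bundle over this closure is irreducible, so its image in $E\times E$ lies in $\YY_S$.

At a general $x\in E_{S\cup j}$, the rational map is undefined, because the entries of $\kappa$ are coprime and all vanish at $x$. By Zariski's main theorem, the fiber of the closed graph over $x$ is infinite. By \eqref{eq:jump}, its members are hyperplanes of $Y_{S\cup j}(x)$. Their union is closed, and hence is all of $Y_{S\cup j}(x)$. This proves the claim.

It follows that $\YY_U\subseteq\YY_S$ for every $S\subseteq U$ of size $a$. Since $b/3-t-1=a$, Lemma~\ref{lem:trdeg} lets us choose $S$ so that $(x,y)\mapsto([y_u])_{u\in S}$ is generically defined and dominant on $\YY_U$. It is then dominant on $\YY_S$ as well. Thus $S$ is free, a contradiction.
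\end{proof}

\section{Proof of the Upper Bound}\label{sec:proof}

We return to the setting of Section~\ref{sec:prelim}, and fix $L$ and $m$ from Proposition~\ref{prop:local}. The definitions of $E_S$, $Y_S(x)$, $\rho(S)$, $\YY_S$, and $Z$ also make sense for $\EE$ over $F$, with index set $\Zn$. We call these objects \emph{global}.

\subsection{Fixing most of the coordinates}

Let $J\subseteq\Zn$ have size $m+t$. Its complement $I$ has size $2k-m$. Take algebraically independent lines $\alpha_j$, $j\in I$, and let $K$ be an algebraic closure of the field that they generate over $F$. Put
\[
E^J=\{x\in\EE\otimes K:x_j\in\alpha_j\text{ for }j\in I\}.
\]

\begin{lemma}\label{lem:fiber}
If $p(n)$ is large enough, then every $E^J$ is an $(m,t)$-arrangement. If $S\subseteq J$ and $|S|\le L$, then a generic point $x$ of $E^J_S$ over $K$ is a generic point of $\EE_S$ over $F$, and $[x_j]=\alpha_j$ for $j\in I$.
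\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:conn} with $c=m+t$. Let $S,T\subseteq\Zn$ be disjoint, with $|S|\le c$. By Rado's theorem, the conditions $x_j=0$ on $S$, together with generic line conditions on $T$, have rank
\[
\min_{B\subseteq T}\bigl(2r(B\cup S)+|T\setminus B|\bigr)
\]
on $\EE$. If $B\cup S$ is spanning, the corresponding term is at least $2k$. If it is independent or critical, the term is at least $2|S|+|T|$. Hence the rank is $\min(2k,2|S|+|T|)$. Taking $T=I$ proves the first claim.

For $j\in I$, apply the formula to $S\cup j$ and $I\setminus j$. It shows that $x_j\ne0$ for generic $x\in E^J_S$. Thus $x$ determines the lines $\alpha_j$, and its transcendence degree over $F$ is $|I|+m-2|S|=\dim\EE_S$.
\end{proof}

For $x$ as in the lemma, the space $Y_S(x)$ is the same in $E^J$ as in $\EE$. So $\rho(S)$ does not depend on $J$, and a generic point of $\YY_S$ in $E^J$ is a generic point of the global $\YY_S$.

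\subsection{A subvariety defined over $\F_{q^n}$}

A closed set $X\subseteq(\PP)^{\Zn}$ \emph{dominates} $T\subseteq\Zn$ if it projects onto $(\PP)^T$.

\begin{proposition}\label{prop:dense}
There is $\epsilon=\epsilon(t)>0$ such that the following holds when $p(n)$ is large enough. There are an irreducible closed set $X_\star\subseteq D$ with $\Phi^nX_\star=X_\star$, and a set $J'$ of size at most $m+t$, such that $X_\star$ dominates the complement of $J'+g$ for at least $\epsilon n$ values $g\in\Zn$.
\end{proposition}

\begin{proof}
Call a set $J$ of size $m+t$ \emph{homogeneous} if $\rho(S)$ depends only on $|S|$ for $S\subseteq J$ with $|S|\le L$. On sets of size at most $L$ we have $0\le\rho<m$. By Ramsey's theorem, there is $R_0=R_0(t)$ such that every $R_0$-subset of $\Zn$ contains a homogeneous set. So at least $\binom{n}{m+t}/\binom{R_0}{m+t}$ sets are homogeneous.

For each homogeneous $J$, we find a set $W\subseteq J$ of size at most $L$ and an irreducible subvariety of $D$ that is defined over $\F_{q^n}$ and dominates $I\cup W$. Apply Proposition~\ref{prop:local} to $E^J$.

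\emph{Alternative (A).} Let $W$ be free, and let $W_0\subseteq W$ be the set of indices at which a witnessing vector vanishes. Take $x$ generic in $\EE_W$, and take $y$ generic in $Y_W(x)\cap\EE_{W_0}$. Define $\alpha$ by
\[
\alpha_j=[x_j]\ \ (j\notin W),\qquad \alpha_u=[y_u]\ \ (u\in W\setminus W_0),
\]
with further generic lines $\alpha_u$ for $u\in W_0$. The vectors $x,y$ are linearly independent and lie in $\EE(\alpha)$. Hence the irreducible variety with generic point $\alpha$ lies in $D$. It depends only on $(W,W_0)$, and it is defined over $\F_{q^n}$ because $C$ is. The witnessing vector is a specialization of $y$, so freeness and Lemma~\ref{lem:fiber} show that the variety dominates $I\cup W$.

\emph{Alternative (B).} Let $S\subseteq U$ have size $t+2$, and let $(x,y)$ be generic in the global $\YY_S$. We check that the $n$ equations of the global $Z$ have independent differentials at $(x,y)$. The $2k-2$ equations with $j\notin S$ are independent in the variable $y$, since $\rho(S)=1$. For $u\in S$, the differential is $\det(dx_u,y_u)$. These differentials do not involve $dy$, and they are independent because $y_u\ne0$ and $S$ is independent.

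Thus $Z$ is smooth at $(x,y)$, and a unique irreducible component $Z(S)$ contains $\YY_S$. By uniqueness, $Z(S)$ is defined over $\F_{q^n}$. By the linking assertion in (B), $Z(S)$ is the same for all $S\subseteq U$ of size $t+2$. Here we use that the components of $Z$ remain irreducible over $K$, since $F$ is algebraically closed.

Let $W$ be one such set. The rule $\alpha_j=\Span{x_j,y_j}$ defines a rational map from $Z(W)$ to $D$. The closure of its image depends only on $W$ and is defined over $\F_{q^n}$. The map is defined at the generic point of $\YY_{U\setminus W}\subseteq Z(W)$. There $\alpha_j=[x_j]$ for $j\in I\cup W$, and these points are algebraically independent by Lemmas~\ref{lem:test}(i) and~\ref{lem:fiber}. So the image dominates $I\cup W$.

In total, at most $2^L+1$ varieties are attached to any given $W$. By the pigeonhole principle, some $W$ of size $w\le L$ and some variety $X_\star$ arise from at least $\epsilon n^{m+t-w}$ sets $J$, where $\epsilon>0$ depends only on $t$. The sets $J\setminus W$ fall into at most $n^{m+t-w-1}$ classes under translation. One class therefore contains at least $\epsilon n$ of them.
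\end{proof}

\subsection{Descent to $\F_q$}

\begin{proposition}\label{prop:descent}
If $p(n)$ is large enough, then $D$ contains an irreducible $\Phi$-stable closed set of dimension at least $n-m-t$. Its degree in the Segre embedding is bounded in terms of $n$.
\end{proposition}

\begin{proof}
Take $X_\star$, $J'$, and $\epsilon$ from Proposition~\ref{prop:dense}, and put $h=|J'|$. For a closed set $X\subseteq(\PP)^{\Zn}$ and $g\in\Zn$, consider the geometric generic fiber of $X$ over the coordinates outside $J'+g$. It is a closed subset of $(\PP)^h$. Let $\delta(X)$ be the maximum, over $g$, of the degree of this fiber in the Segre embedding.

We have $\delta(\Phi X)=\delta(X)$, and passing to an irreducible component does not increase $\delta$. B\'ezout's inequality gives
\[
\delta(X\cap X')\le\delta(X)\delta(X'),\qquad\delta(D)\le h! .
\]
For each $g$, at most $\delta(X)$ components of $X$ dominate the complement of $J'+g$.

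We construct $\Phi$-stable closed sets $D=D_0\supseteq D_1\supseteq\cdots$, each containing $X_\star$. Given $D_i$, choose a component $X_i\supseteq X_\star$ of $D_i$, and let $o_i$ be the size of its orbit under $\Phi$. Every member of the orbit dominates the complement of $J'+g$ for at least $\epsilon n$ values of $g$. Double counting gives
\[
o_i\le\delta(D_i)/\epsilon .
\]
If $o_i=1$, stop. Otherwise, let $D_{i+1}$ be the intersection of the members of the orbit. Then $\delta(D_{i+1})\le\delta(D_i)^{o_i}$ and $\dim D_{i+1}<\dim X_i$.

Provided that $o_i<p(n)$, we have $\gcd(o_i,n)=1$, so $\Phi^n$ is transitive on the orbit. Since $\Phi^nX_\star=X_\star$, every member of the orbit contains $X_\star$. Hence $D_{i+1}\supseteq X_\star$, as required.

Since $\dim X_\star\ge n-h$, the process stops after at most $h$ steps. Over these steps, the recursion bounds every $\delta(D_i)$, and hence every $o_i$, in terms of $t$ alone. So the proviso holds throughout when $p(n)$ is large enough. The final $X_i$ is $\Phi$-stable and contains $X_\star$. Starting from $\deg D\le n!$, B\'ezout's inequality bounds its degree.
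\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be given by Proposition~\ref{prop:descent}. We may assume $n\ge m+t+2$, so that $\dim X\ge2$. On the Segre space $(F^2)^{\otimes n}$, the map $\Phi$ is induced by a $q$-semilinear bijection. It is therefore the Frobenius map of an $\F_q$-structure. For this structure, $X$ is a geometrically irreducible variety over $\F_q$, and its rational points are the fixed points of $\Phi$. By the Lang--Weil bound, there are more than $q+1$ of them once $q$ is large enough in terms of $n$. This contradicts Lemma~\ref{lem:fixed}.
\end{proof}

\section{Application to Cyclic Subspace Codes}\label{sec:app}

\begin{corollary}
Let $p(n)\ge\max(p_0(t),t+1)$, let $q\ge q_0(n)$, and let $0<n-2k\le t$. Then $\G(n,k)$ contains no nonempty cyclic subspace code with minimum distance at least $2k-2$. In particular, Conjecture~\ref{conj} is false, and it remains false when restricted to $n>2k+t$ for any fixed $t$.
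\end{corollary}

\begin{proof}
The number $\gcd(n,k)$ divides $n-2k<p(n)$, so it equals $1$. Hence no $V\in\G(n,k)$ is a vector space over a subfield larger than $\F_q$, and $aV\ne V$ for all $a\notin\F_q$. Every codeword would therefore satisfy \eqref{eq:sidon}, contrary to Theorem~\ref{thm:main}. For the last assertion, apply the first with $t+2$ in place of $t$.
\end{proof}

\begin{remark}
The construction of \cite{RRT} for $n=2k$ is $V=\{u+u^q\gamma:u\in\F_{q^k}\}$. For this space, the set $B=\{0,1,k,k+1\}$ has rank $3$, so the conclusion of Lemma~\ref{lem:conn} fails for $c>2$ and $k>3$. The construction thus relies on a dependence among conjugates that cannot occur when $p(n)$ is large.\qed
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} does not determine the largest dimension of a Sidon space. For prime $n$ and large $q$, that dimension is at least $\lfloor(n-2)/4\rfloor$ by \cite[Thm.~19]{RRT}, and its distance from $n/2$ tends to infinity by Theorem~\ref{thm:main}. We expect the true value to be $n/4+O(1)$, but we have not proved a gap that is linear in $n$. Our threshold $p_0(t)$ is very large. The theorem also leaves open the case of fixed $q$ and the case of odd $n$ with a small prime factor.\qed
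\end{remark}

\appendices

\section{Proof of Lemma~\ref{lem:conn}}

We adapt the method of atoms of Hamidoune \cite{Ham}, whose linear version is used in \cite{BSZ}. We need two standard facts on Moore matrices (see, e.g., \cite{GQ}). First, every $k$-term progression in $\Zn$ whose difference is a unit is independent. Second, for $e\mid n$, the rank $r(e\Zn)$ is the dimension over $\F_{q^e}$ of the $\F_{q^e}$-span of $V$.

Put $f(B)=2r(B)-|B|$, and write $B^c$ for the complement of $B$. The function $f$ is submodular and invariant under translation. It equals $|B|$ on independent sets and $|B^c|-t$ on spanning sets. Some translate of an independent $k$-set meets $B$ in at least $k|B|/n$ points, so $f(B)\ge-t$ for all $B$.

Let $h=2c+4t+3$ and $\gamma=h(2c+2t)$, and assume $p(n)>5^\gamma$. Let $X\subseteq\Zn$ have size at most $\gamma$. By Dirichlet's approximation theorem, there is an integer $1\le\xi\le5^\gamma$ with $\xi X\subseteq[-n/5,n/5]$ modulo $n$. This $\xi$ is a unit, and $k\ge2n/5+1$. So $X$ lies in a $k$-term progression with unit difference, and $X^c$ contains such a progression. Hence $X$ is independent and $X^c$ is spanning. In particular, a critical set and its complement both have more than $\gamma$ elements.

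Suppose that the minimum $\mu$ of $f$ over critical sets is less than $c$. Choose a minimizer $B$ for which the smaller of $B$ and $B^c$, denoted by $A$, is as small as possible. Let $B'=B+x\ne B$. Then
\[
f(B\cap B')+f(B\cup B')\le2\mu ,
\]
so each term is at most $2c+t$. If both sets were critical, both would be minimizers, contradicting the choice of $A$. Therefore $B\cap B'$ is independent or $B\cup B'$ is spanning. It follows that one of $|B\cap B'|$ and $|B^c\cap B'^c|$ is at most $2c+2t$. The smaller of these two numbers is $|A\cap(A+x)|$. Thus
\begin{equation}\label{eq:atom}
|A\cap(A+x)|\le2c+2t\quad\text{whenever }A+x\ne A .
\end{equation}
Let $H$ be the group of translations that fix $A$.

\emph{Suppose that $H$ is nontrivial.} Then $|H|\ge p(n)>2c+2t$. The intersections in \eqref{eq:atom} are unions of cosets of $H$, so they are empty. Hence $A$ is a single coset, and we may assume $A=H=e\Zn$ with $1<e<n$. Fix $a\in\F_{q^e}\setminus\F_q$.

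If $B=H$, then the $\F_{q^e}$-span of $V$ contains $V+aV$. By \eqref{eq:sidon}, $e\,r(H)\ge2k-1$. This gives
\[
f(B)\ge(n-2t-2)/e\ge|H|/2\ge c,
\]
a contradiction.

If $B^c=H$, then $C$ contains a nonzero word supported on $H$, because $B$ is not spanning. The sum of the subcodes of $C$ supported on the cosets of $H$ is then nonzero and $\Phi$-stable. It is also closed under coordinatewise multiplication by $(a^{q^j})_j$, a vector that is constant on each coset. Its fixed vectors give a nonzero subspace $V_0\subseteq V$ with $aV_0=V_0$. Since $a\notin\F_q$, we have $\dim V_0\ge2$, contrary to \eqref{eq:sidon}.

\emph{Suppose that $H$ is trivial.} Put $\varphi=f$ if $A=B$, and $\varphi(X)=f(X^c)+t$ if $A=B^c$. In either case $\varphi$ is submodular, invariant under translation, and at least $-t$. Also, $\varphi(A)\le c+t$, and $\varphi(X)=|X|$ whenever $|X|\le\gamma$.

Choose distinct $s_1,\dots,s_h\in A$, and let $A_i=A+s_i$. By \eqref{eq:atom}, the set $A_i\cap(A_1\cup\dots\cup A_{i-1})$ has at most $\gamma$ elements. It contains the $i-1$ points $s_i+s_l$ with $l<i$. Submodularity now gives
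\[
\varphi(A_1\cup\dots\cup A_h)\le h(c+t)-\binom h2=-h(t+1)<-t,
\]
a contradiction.\qed

\end{document}
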